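\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{marginnote}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{deletion}{Deletion Lemma}
\newtheorem*{sampling}{Sampling Lemma}
\newtheorem*{repulsion}{Repulsion Lemma}
\newtheorem*{starlem}{Star Lemma}
\newtheorem*{locallem}{Lopsided Local Lemma}
\newtheorem*{question}{Question}

\newcommand{\AT}{\operatorname{AT}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
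\newcommand{\adj}{\leftrightarrow}
\newcommand{\aside}[1]{\marginnote{\scriptsize #1}}

\begin{document}
\title{Far Beyond Degree Choosability:\\ Alon--Tarsi Orientations of Triangle-free and Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An orientation of a graph $G$ is \emph{Alon--Tarsi} if its even and odd spanning Eulerian subgraphs are not equally numerous. The \emph{Alon--Tarsi number} $\AT(G)$ is the least $k$ such that $G$ has such an orientation with all outdegrees less than $k$. Hladk\'y, Kr\'al', and Schauz proved Brooks' theorem for this parameter. For ordinary coloring, it has been known since the 1970s that forbidding triangles improves Brooks' bound by a constant factor. For the Alon--Tarsi number, no such improvement was known, even for graphs of large girth.

We prove that $\AT(G)\le 0.97\Delta$ for every triangle-free graph $G$ with sufficiently large maximum degree $\Delta$. The saving has the best possible order, since $\AT(G)>\Delta/2$ when $G$ is regular. We also determine asymptotically the Alon--Tarsi number of almost every graph: for fixed $p\in(0,1)$, with high probability $\AT(G(n,p))=(1+o(1))pn/2$. In both proofs we choose a monomial at random, with probability proportional to the squared modulus of its coefficient.
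\end{abstract}

\section{Introduction}

By Brooks' theorem, $\Delta$ colors suffice for each connected graph with maximum degree $\Delta$, apart from complete graphs and odd cycles. Much later work asks how many more colors we can save when a graph is far from complete. For triangle-free graphs, Borodin and Kostochka~\cite{BK}, and independently Catlin and Lawrence, saved a constant fraction of the colors. Johansson later showed that $O(\Delta/\log\Delta)$ colors suffice, even for list coloring; see~\cite{Molloy}. Reed~\cite{Reed} conjectured that $\lceil(\Delta+1+\omega)/2\rceil$ colors suffice for every graph with clique number $\omega$. In this paper we ask how much can be saved by the algebraic method of Alon and Tarsi.

A set of edges in a digraph is \emph{Eulerian} if it enters each vertex as often as it leaves. Let $EE$ and $EO$ count the Eulerian sets of even and odd size. An orientation is \emph{Alon--Tarsi}, or \emph{AT}, if $EE\ne EO$. We write $\AT(G)$\aside{$\AT(G)$} for the least $k$ such that $G$ has an AT orientation with all outdegrees less than $k$. The \emph{graph polynomial}\aside{$P_G$} of $G$, defined up to sign, is $P_G=\prod_{uv\in E(G)}(z_u-z_v)$. These notions are linked by the following theorem~\cite{AT}.

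\begin{thmA}
For each orientation of $G$, the coefficient of $\prod_v z_v^{d^+(v)}$ in $P_G$ is $\pm(EE-EO)$. If this is nonzero, then $G$ can be properly colored from any lists with $|L(v)|>d^+(v)$ for all $v$.
\end{thmA}

Given $h\colon V(G)\to\mathbb N$, we follow Cranston and Rabern~\cite{CR} and say that \emph{$(G,h)$ is AT} if $G$ has an AT orientation in which each vertex $v$ has indegree at least $h(v)+1$. Hladk\'y, Kr\'al', and Schauz~\cite{HKS} settled the case $h=0$, and so extended Brooks' theorem to $\AT$.

\begin{thmB}
For a connected graph $G$, the pair $(G,0)$ is AT exactly when some block of $G$ is neither complete nor an odd cycle.
\end{thmB}

Cranston and Rabern~\cite{CR} settled the next case, where $h$ is 1 at one vertex and 0 elsewhere. They also proposed an AT version of the Borodin--Kostochka conjecture~\cite{CRsquares}, which for regular graphs concerns the case $h=1$. Far less is known when $h$ is large. Bradshaw and Zeng~\cite{BZ} proved that $\AT(G)\le(1-\frac1{4r+1})\Delta+2$ when $G$ is $r$-colorable. For triangle-free graphs, this gives $\AT(G)\le\Delta-(\frac14+o(1))\log\Delta$. For graphs of girth at least 5, Bernshteyn and Lee~\cite{BL} bounded the weak degeneracy by $\Delta-\Omega(\sqrt\Delta)$, and this bound passes to $\AT$ by a theorem of Zhou, Zhu, and Zhu~\cite{ZZZ}. Weak degeneracy cannot give a saving of larger order for triangle-free graphs, since for $K_{\Delta,\Delta}$ it is at least $\Delta-2\sqrt\Delta$~\cite{BL}. Our main result saves a constant fraction of $\Delta$.

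\begin{mainthm}
There exists $\Delta_0$ such that every triangle-free graph $G$ with maximum degree $\Delta\ge\Delta_0$ satisfies $\AT(G)\le 0.97\Delta$.
\end{mainthm}

So if such a graph is regular, then $(G,h)$ is AT even when $h(v)=\lfloor 0.03\Delta\rfloor$ for every vertex $v$. We do not expect that $0.97$ is the best constant, and our proof does not handle graphs with larger cliques. For random graphs, however, our method gives the right constant.

\begin{thm}\label{thm:random}
Fix $p\in(0,1)$. With probability tending to 1, the random graph $G(n,p)$ has Alon--Tarsi number $(1+o(1))pn/2$. In particular, almost every graph on $n$ vertices has Alon--Tarsi number $(\frac14+o(1))n$.
\end{thm}

Two upper bounds were available here. One is $(1+o(1))pn$, from the maximum degree. The other is $\lceil n/2\rceil$, from the Alon--Tarsi number of a complete graph minus a perfect matching~\cite{Hefetz}. We know of no earlier bound that improves these by a constant factor. For related work on the join of a random graph with a large clique, see Sikora~\cite{Sikora}.

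The difficulty in both theorems is that the coefficients of $P_G$ are signed sums, with massive cancellation. We never evaluate any one of them. Instead, we choose a monomial with probability proportional to the square of its coefficient, so the coefficient we get is automatically nonzero. Parseval's identity relates this random monomial to a random coloring of $G$ by points of the unit circle. For $K_{d+1}$, the exponent of each vertex is uniform on $\{0,\ldots,d\}$. We show that when the $d$ neighbors of a vertex are independent, its exponent exceeds $3d/4$ with probability less than $0.22$, rather than $0.25$. The local lemma then gives a monomial in which each neighborhood has fewer than $0.22d$ large exponents. Finally, we delete the vertices with large exponents and put them back acyclically.

Two of these ingredients have precedents. Alon and Tarsi~\cite{ATnote} used Parseval's identity to relate sums of squared coefficients to weighted counts of colorings. Resampling an independent neighborhood is the key step in Molloy's proof of Johansson's theorem~\cite{Molloy}, and Bernshteyn~\cite{Ber} combined that step with the lopsided local lemma.

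Section~\ref{sec:tools} contains our general tools. In Section~\ref{sec:star} we study the exponent of one vertex, and in Section~\ref{sec:main} we prove the Main Theorem. Section~\ref{sec:random} proves Theorem~\ref{thm:random}, using only Section~\ref{sec:tools}. All graphs are finite and simple, and logarithms are natural. We write $u\adj v$ when $u$ and $v$ are adjacent. For the concentration inequalities of Hoeffding and Azuma, see~\cite{AS}.

We end this section with the standard lower bound. It gives one half of Theorem~\ref{thm:random}, and it shows that the constant in the Main Theorem cannot be below $1/2$.

\begin{prop}\label{prop:lower}
Every graph $G$ satisfies $\AT(G)\ge |E(G)|/|V(G)|+1$.
\end{prop}
\begin{proof}
In each orientation, the average outdegree is $|E(G)|/|V(G)|$.
\end{proof}

\section{Monomials, points, and roots}\label{sec:tools}

By a \emph{monomial of} a polynomial, we always mean one with nonzero coefficient. We write $z^a$ for $\prod_v z_v^{a_v}$. Our first lemma lets us tolerate a few large exponents. It extends an orientation in the same way as the Subgraph Lemma of~\cite{CR}.

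\begin{deletion}
Let $F$ be a polynomial divisible by $P_G$, and let $z^a$ be a monomial of $F$. Fix $t\ge0$ and let $B=\{v\in V(G):a_v>t\}$. If each vertex of $G$ has at most $b$ neighbors in $B$, then $\AT(G)\le t+b+1$.
\end{deletion}
\begin{proof}
Since $P_{G-B}$ divides $F$, some monomial of $P_{G-B}$ divides $z^a$. This monomial arises by choosing one end of each edge. So, by Theorem~A, the graph $G-B$ has an AT orientation with outdegrees at most $t$. Orient $G[B]$ acyclically, and orient all remaining edges into $B$. No new edge lies on a directed cycle, so $EE$ and $EO$ are unchanged. Each outdegree is now at most $t+b$.
\end{proof}

Let $\T$ be the unit circle in the complex plane. We integrate over $\T$ and its powers with respect to the uniform probability measure. For a nonzero polynomial $F=\sum_a c_az^a$, Parseval's identity says that
\[
\|F\|^2:=\int|F|^2=\sum_a|c_a|^2 .
\]
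A \emph{random monomial}\aside{random\\ monomial} of $F$ equals $z^a$ with probability $|c_a|^2/\|F\|^2$. A \emph{random point} of $F$ assigns a value in $\T$ to each variable, with density $|F|^2/\|F\|^2$. If $F$ is a product of polynomials in disjoint sets of variables, then the corresponding parts of a random monomial are independent, and the same is true for a random point.

\begin{sampling}
Let $U$ be a set of variables of $F$. Choose a random point of $F$, and form $F'$ by substituting its values for the variables outside $U$.
\begin{enumerate}
\item[(1)] Given these values, the remaining coordinates form a random point of $F'$.
\item[(2)] If we now choose a random monomial of $F'$, then its overall distribution is that of the $U$-part of a random monomial of $F$.
\end{enumerate}
\end{sampling}
\begin{proof}
Part (1) is immediate. For (2), write $F=\sum_b F_b(y)z_U^b$, where $y$ lists the variables outside $U$. The substituted values have density $\sum_b|F_b(y)|^2/\|F\|^2$. So we obtain $z_U^b$ with probability $\|F_b\|^2/\|F\|^2$. By Parseval's identity, this is also the probability that a random monomial of $F$ has $U$-part $z_U^b$.
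\end{proof}

A random point of a polynomial tends to stay away from the roots. The next lemma makes this precise. It also shows that when the point stays far from every root, the exponent is close to half of the degree.

\begin{repulsion}
Let $f(x)=\prod_{j=1}^D(x-\alpha_j)$, where $|\alpha_j|\le1$ for all $j$, and let $x$ be a random point of $f$. Fix $\tau\in(0,1]$ and $S\subseteq\{1,\ldots,D\}$. Let
\[
\Pi=\prod_{j\in S}\left(1+\frac{\tau^2}{|x-\alpha_j|^2}\right)
\qquad\text{and}\qquad
X=\sum_{j\in S}\frac{\tau^2}{|x-\alpha_j|^2}.
\]
\begin{enumerate}
\item[(1)] We have $\E\,\Pi\le e^{\tau D}$.
\item[(2)] For each $\delta>0$, we have $\E\,\Pi\le e^{4\delta}+e^{\tau D}\bigl(\Pr(X>\delta)+2\sqrt\delta\bigr)$.
\item[(3)] Suppose that each $\alpha_j$ is in $\T$ and that $S=\{1,\ldots,D\}$. If $x^a$ is a random monomial of $f$, then $\E\,\Pi\ge1+\frac{\tau^2}3\E\bigl[(2a-D)^2\bigr]$.
\end{enumerate}
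\end{repulsion}
\begin{proof}
Define $\lambda$ by $2\sinh(\lambda/2)=\tau$, and let $\rho=e^{-\lambda}$. Note that $0.9\tau\le\lambda\le\tau$ and $(1-\rho)^2=\rho\tau^2$. If $|u|\le1$, then
\[
|1-\rho u|^2-\rho|1-u|^2=(1-\rho)(1-\rho|u|^2)\ge\rho\tau^2,
\]
with equality when $|u|=1$. Let $f^*(x)=\prod_j(1-\overline{\alpha_j}x)$, so that $|f^*|=|f|$ on $\T$. Taking $u=\overline{\alpha_j}x$ for each $j$ gives
\begin{equation}\label{eq:inside}
|f(x)|^2\,\Pi(x)\le\rho^{-D}|f^*(\rho x)|^2\qquad\text{for }x\in\T.
\end{equation}

Under the hypotheses of (3), equality holds in~\eqref{eq:inside}. The coefficients of $f^*$ are those of $f$, conjugated and reversed. So integrating gives $\E\,\Pi=\E\,e^{\lambda(2a-D)}$. Further, $f^*$ is now a constant multiple of $f$, so the distribution of $2a-D$ is symmetric. Thus $\E\,\Pi=\E\cosh(\lambda(2a-D))$, and (3) follows.

For (1) and (2), choose $\eta\in\T$, independently of $x$, with the Poisson density $(1-\rho^2)/|1-\rho\eta|^2$. For each fixed $x$ we have $f^*(\rho x)=\E_\eta f^*(x\eta)$, so $|f^*(\rho x)|^2\le\E_\eta|f(x\eta)|^2$. Integrating~\eqref{eq:inside} over a set $A\subseteq\T$ now gives
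\[
\E\bigl[\Pi\cdot 1_{x\in A}\bigr]\le e^{\tau D}\Pr(x/\eta\in A).
\]
Taking $A=\T$ proves (1). For (2), let $A$ be the set where $X>4\delta$. Outside $A$ we have $\Pi\le e^{4\delta}$. Let $r=\tau/(2\sqrt\delta)$. If $X(x)\le\delta$, then $|x-\alpha_j|\ge2r$ for all $j\in S$. If also $|\eta-1|\le r$, then moving from $x$ to $x/\eta$ at worst halves these distances, so $x/\eta\notin A$. It remains to bound $\Pr(|\eta-1|>r)$. Since $(1-\rho^2)/\rho=\tau\sqrt{4+\tau^2}$, the density of $\eta$ is at most $3\tau/|1-\eta|^2$. The integral of $|1-\eta|^{-2}$ over the set where $|1-\eta|>r$ is at most $1/(\pi r)$. Hence $\Pr(|\eta-1|>r)\le\tau/r=2\sqrt\delta$, which proves (2).
\end{proof}

We also need a polynomial of low degree with a sharp peak at 1. The construction is classical; compare~\cite{Ingham}.

\begin{lem}\label{lem:kernel}
For each real $s\ge1$, there is a polynomial $K$ of degree at most $s$, with all roots in $\T$, such that $K(1)=1$ and
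\[
|K(x)|\le\min\left\{1,\ 2^{1-(s|x-1|/40)^{0.9}}\right\}\qquad\text{for all }x\in\T.
\]
\end{lem}
\begin{proof}
Let $s_j=\lceil sj^{-10/9}/10\rceil$ and $K(x)=\prod_{j\ge1}(1+x+\cdots+x^{s_j-1})/s_j$. All but finitely many factors equal 1. Since $\sum_j j^{-10/9}\le10$, the degree is at most $s$. On $\T$, the $j$th factor has modulus at most $\min\{1,2/(s_j|x-1|)\}$. This is at most $1/2$ whenever $j\le(s|x-1|/40)^{0.9}$.
\end{proof}

\section{Independent roots and a Star Lemma}\label{sec:star}

Consider a vertex of a $d$-regular triangle-free graph, and fix all variables outside its closed neighborhood. What remains of $P_G$ has the form $\prod_{j=1}^d(x-z_j)q_j(z_j)$, where each $q_j$ has degree $d-1$. A polynomial of this degree cannot concentrate on an arc much shorter than $1/d$. In this section we show that the resulting uncertainty in the roots $z_j$ pushes the exponent of $x$ toward $d/2$.

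Let $\mm=(m_1,\ldots,m_d)$, where each $m_j$ is in the closed unit disk. Choose independent random $r_1,\ldots,r_d\in\T$ with $\E\,r_j=m_j$, and write $f(x)=\prod_j(x-r_j)=\sum_a c_ax^a$. Let\aside{$\nu_\mm$}
\[
\nu_\mm(a)=\E\,|c_a|^2 .
\]
Each term of $|c_a|^2$ involves $r_j$ only through $r_j$, or $\overline{r_j}$, or $|r_j|^2=1$. So $\nu_\mm(a)$ depends only on $\mm$, and it is an affine function (over $\IR$) of each $m_j$. For real $t$, orthogonality and independence give
\begin{equation}\label{eq:char}
\sum_a\nu_\mm(a)e^{i(2a-d)t}
=e^{-idt}\int\E\Bigl[f(xe^{it})\overline{f(xe^{-it})}\Bigr]dx
=\int\prod_{j=1}^d\bigl(2\cos t-2\re(m_j\overline x)\bigr)\,dx .
\end{equation}

Fix $\kappa\in(0,1)$. Give each sequence in $\{-1,1\}^n$ the weight $\kappa^c$, where $c$ is its number of sign changes when read cyclically. Let $\Lambda_{n,\kappa}$\aside{$\Lambda_{n,\kappa}$} be the distribution of the sum of a sequence chosen with probability proportional to its weight. We take $\Lambda_{0,\kappa}$ to be concentrated at 0. As the next proof shows, these distributions are given by the Chebyshev weights of Dolph~\cite{Dolph}.

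\begin{lem}\label{lem:mixture}
Fix $\mu\in(0,1)$, let $\kappa=\sqrt{1-\mu^2}$, and suppose that $|m_j|\le\mu$ for all $j$. If $a$ is chosen with probability proportional to $\nu_\mm(a)$, then the distribution of $2a-d$ is a convex combination of $\Lambda_{0,\kappa},\ldots,\Lambda_{d,\kappa}$.
\end{lem}
\begin{proof}
Let $\Phi_\mm(y)=\int\prod_j(2y-2\re(m_j\overline x))\,dx$. Let $T_n$ be the Chebyshev polynomial, defined by $T_n(\cos t)=\cos nt$. Taking real parts in~\eqref{eq:char} gives the polynomial identity $\Phi_\mm=\sum_a\nu_\mm(a)T_{|2a-d|}$. The entries of $\mm/\mu$ are also in the unit disk, so
\[
\Phi_\mm(\cos t)=\mu^d\,\Phi_{\mm/\mu}\Bigl(\frac{\cos t}\mu\Bigr)
=\mu^d\sum_a\nu_{\mm/\mu}(a)\,T_{|2a-d|}\Bigl(\frac{\cos t}\mu\Bigr),
\]
and each $\nu_{\mm/\mu}(a)$ is nonnegative. By~\eqref{eq:char}, the left side is a positive multiple of the characteristic function of $2a-d$. So it suffices to show that $T_n(\cos t/\mu)$ is a positive multiple of the characteristic function of $\Lambda_{n,\kappa}$. This is clear when $n=0$. For $n\ge1$, consider the matrix
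\[
\begin{pmatrix}e^{it}&\kappa e^{it}\\ \kappa e^{-it}&e^{-it}\end{pmatrix}.
\]
It has trace $2\cos t$ and determinant $\mu^2$, so its $n$th power has trace $2\mu^nT_n(\cos t/\mu)$. Expanding this trace directly gives the sum of $\kappa^ce^{it(\sigma_1+\cdots+\sigma_n)}$ over all $\sigma\in\{-1,1\}^n$, as desired.
\end{proof}

The next computation is the source of the constant in the Main Theorem.

\begin{lem}\label{lem:numerics}
Suppose that $\kappa=(1+o(1))\pi/d$ as $d\to\infty$. For all large $d$ and all $n\le d$, the distribution $\Lambda_{n,\kappa}$ gives probability at most $0.2197$ to the values greater than $d/2$.
\end{lem}
\begin{proof}
We may assume that $n>d/2$. Let $y=\pi n/(2d)$, so $\pi/4\le y\le\pi/2$. All error terms below are uniform in $n$. The total weight of all sequences is $(1+\kappa)^n+(1-\kappa)^n=2\cosh2y+o(1)$.

For $0<k<n$, the number of sequences with $k$ positive entries and $2j$ cyclic sign changes is $\frac nj\binom{k-1}{j-1}\binom{n-k-1}{j-1}$. Let $\xi=\pi(2k-n)/(2d)$. For each fixed $j\ge1$, these sequences have total weight
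\[
\frac\pi d\left(\frac{2y\,(y^2-\xi^2)^{j-1}}{j!\,(j-1)!}+o(1)\right).
\]
Their sum lies in $[-d/2,d/2]$ exactly when $|\xi|\le\pi/4$, and consecutive values of $\xi$ differ by $\pi/d$. We keep only the terms with $j\le5$, so let $\varphi(w)=1+\frac w2+\frac{w^2}{12}+\frac{w^3}{144}+\frac{w^4}{2880}$. Up to $o(1)$, the probability of $[-d/2,d/2]$ is at least
\[
\frac y{\cosh2y}\int_{-\pi/4}^{\pi/4}\varphi(y^2-\xi^2)\,d\xi
\ \ge\ \frac\pi2\cdot\frac{y\,\varphi(y^2-\pi^2/48)}{\cosh2y},
\]
by Jensen's inequality. Expanding, and rounding each coefficient down, gives
\[
y\,\varphi(y^2-\pi^2/48)\ge\psi(y):=0.9y+0.466y^3+0.079y^5+0.0066y^7+0.00034y^9 .
\]

We claim that $\psi(y)\ge0.357\cosh2y$ on $[\pi/4,\pi/2]$. Comparing Taylor coefficients shows that
\[
\psi''(y)=2.796y+1.58y^3+0.2772y^5+0.02448y^7\le1.428\sinh2y\le1.428\cosh2y .
\]
So $\psi(y)-0.357\cosh2y$ is concave, and we need only check the endpoints. There we have $\psi(\pi/4)>0.95>0.357\cosh(\pi/2)$ and $\psi(\pi/2)>4.15>0.357\cosh\pi$. This proves the claim.

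Thus $[-d/2,d/2]$ has probability at least $0.357\pi/2-o(1)$, which exceeds $0.5606$ for large $d$. Since $\Lambda_{n,\kappa}$ is symmetric, the lemma follows.
\end{proof}

In our application, the polynomials $q_j$ have degree a bit more than $d-1$, and some roots $z_j$ are fixed. The fixed roots do no harm if $x$ is usually far from them.

\begin{starlem}
There is a constant $C$ such that the following holds for all large $d$. Let $S\subseteq\{1,\ldots,d\}$. For each $j\in S$, fix a value $z_j\in\T$. For each $j\notin S$, let $q_j$ be a nonzero polynomial of degree at most $d-1+d^{0.95}$. Let
\[
F=\prod_{j=1}^d(x-z_j)\prod_{j\notin S}q_j(z_j).
\]
Let $a$ be the exponent of $x$ in a random monomial of $F$, and let $X=\sum_{j\in S}(d|x-z_j|)^{-2}$, evaluated at a random point of $F$. For each $\delta\in(0,1)$,
\[
\Pr(a>3d/4)\le0.2197+C\bigl(\sqrt\delta+\Pr(X>\delta)\bigr).
\]
\end{starlem}
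\begin{proof}
For $j\in S$, let $m_j=z_j$. For $j\notin S$, let $m_j$ be the mean of a random point of $q_j$. Integrating out the variables $z_j$ shows that the distribution of $a$ is proportional to $\nu_\mm$. Likewise, the density of $x$ is proportional to $\gamma_\mm(x):=\prod_j(2-2\re(m_j\overline x))$. By~\eqref{eq:char}, we have $\int\gamma_\mm=\sum_a\nu_\mm(a)$.

Let $\mu=\cos(\pi/(d+d^{0.95}+1))$. We claim that $|m_j|\le\mu$ for each $j\notin S$; this is an inequality of Fej\'er~\cite{Fejer}. Indeed, if $q_j$ has coefficients $c_0,\ldots,c_{k-1}$, then $|m_j|\le\sum_i|c_i||c_{i+1}|/\sum_i|c_i|^2$. This is at most $\cos(\pi/(k+1))$, which is half of the largest eigenvalue of the $k$-vertex path.

Form $\mm'$ from $\mm$ by replacing $m_j$ with $\mu m_j$ for each $j\in S$. Now Lemmas~\ref{lem:mixture} and~\ref{lem:numerics} apply to $\mm'$. Recall that $\nu_\mm(a)$ is nonnegative and affine in each $m_j$. Since $\mu m_j=\mu\cdot m_j+(1-\mu)\cdot0$, we get $\nu_{\mm'}(a)\ge\mu^{|S|}\nu_\mm(a)$ for all $a$. Hence $\Pr(a>3d/4)\le0.2197R$, where
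\[
R=\frac{\int\gamma_{\mm'}}{\mu^{|S|}\int\gamma_\mm}
=\E\prod_{j\in S}\left(1+\frac{\tau^2}{|x-z_j|^2}\right)
\qquad\text{and}\qquad\tau^2=\frac2\mu-2 .
\]

For each $j$, choose $\alpha_j$ in the closed unit disk with $m_j=2\alpha_j/(1+|\alpha_j|^2)$; note that $\alpha_j=z_j$ when $j\in S$. On $\T$, the function $\gamma_\mm$ is proportional to $\prod_j|x-\alpha_j|^2$. So $x$ is a random point of $\prod_j(x-\alpha_j)$. Also $\tau\le4/d$, since $d$ is large. Part (2) of the Repulsion Lemma, with $16\delta$ in place of $\delta$, gives $R\le e^{64\delta}+e^4(\Pr(X>\delta)+8\sqrt\delta)$. This proves the lemma.
\end{proof}

\section{When $G$ is triangle-free}\label{sec:main}

In this section we prove the Main Theorem. Throughout, $G$ is a $d$-regular triangle-free graph, $d$ is large, and
\[
s=d^{0.95},\qquad \ell=d^{-0.9},\qquad \tau=d^{-0.7}.
\]
A vertex is \emph{heavy}\aside{heavy} in a monomial if its exponent is greater than $3d/4+s$. The Star Lemma bounds the expected number of heavy vertices in a neighborhood. For the local lemma we need a bound that fails only rarely, and that holds no matter what happens far away.

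The obstacle is that two neighbors of a vertex can have many neighbors in common. To get around this, we first reveal the approximate position of each nearby vertex on the circle. After that, the exponent of a vertex $u$ is essentially governed by the few neighbors that lie close to $u$.

\begin{lem}\label{lem:local}
Let $v\in V(G)$, and let $Z$ be the set of vertices at distance at most 2 from $v$. Let $Q$ be the product of the factors of $P_G$ for the edges that meet $Z$. Fix an arbitrary value in $\T$ for each vertex at distance 3 from $v$, and view $Q$ as a polynomial in the variables for $Z$. With probability at least $1-d^{-5}$, a random monomial of $Q$ has at most $0.2199d$ heavy vertices in $N(v)$.
\end{lem}
\begin{proof}
An event is \emph{negligible} if its probability is $O(d^{-c})$ for every fixed $c$. All of our estimates are uniform in $G$, in $v$, and in the fixed values.

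Let $U=N(v)$ and $W=Z\setminus U$. Since $G$ is triangle-free, $N(u)\subseteq W$ for each $u\in U$. Let $z$ be a random point of $Q$, and for each $u\in U$ let
\[
f_u(x)=\prod_{w\adj u}(x-z_w).
\]
Given $z_W$, the coordinates $z_u$ with $u\in U$ are independent random points of the polynomials $f_u$. By the Sampling Lemma, we may also generate the exponents on $U$ by choosing, given $z_W$, an independent random monomial of each $f_u$.

For a nonzero $g\in L^2(\T)$, let $\beta(g)$ be the fraction of $\|g\|^2$ carried by the Fourier coefficients with index greater than $3d/4+s$. Define $\beta_0(g)$ in the same way, using the indices greater than $3d/4$. So, given $z_W$, the vertex $u$ is heavy with probability $\beta(f_u)$.

\medskip\noindent\emph{Step 1: Approximate positions.}
Let $K$ be given by Lemma~\ref{lem:kernel}, with our value of $s$. For each $y\in Z$, define a \emph{label} $\zeta_y=z_y/\xi_y$, where the $\xi_y$ are random points of $K$, independent of each other and of $z$. Given the labels on any set $Y\subseteq Z$, the point $z$ is a random point of
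\begin{equation}\label{eq:labeled}
Q\cdot\prod_{y\in Y}K(z_y/\zeta_y).
\end{equation}
For $u\in U$, let $g_u(x)=K(x/\zeta_u)f_u(x)$. Given $z_W$, the label $\zeta_u$ has density $\|g_u\|^2/(\|K\|^2\|f_u\|^2)$. Writing hats for coefficients, we have
\[
\int|\widehat{g_u}(j)|^2\,d\zeta_u=\sum_i|\widehat K(i)|^2\,|\widehat{f_u}(j-i)|^2 .
\]
So, after averaging over $\zeta_u$, the exponent of a random monomial of $g_u$ is distributed as that of $f_u$ plus an independent number in $[0,s]$. Hence
\begin{equation}\label{eq:sandwich}
\beta(f_u)\le\E[\beta(g_u)\mid z_W]\le\beta_0(f_u).
\end{equation}

Let $I_u=\{x\in\T:|x-\zeta_u|\le\ell\}$. Let $\cG$ be the event that all of the following hold.
\begin{enumerate}
\item[(i)] For each $y\in Z$, we have $|z_y-\zeta_y|\le\ell$.
\item[(ii)] For each $y\in Z$, we have $\sum_{w\adj y}\log(1+\tau^2/|z_y-z_w|^2)\le2\tau d$.
\item[(iii)] For each $u\in U$, we have $\int_{\T\setminus I_u}|g_u|^2\le\|g_u\|^2/d$.
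\end{enumerate}
We claim that the complement $\cG^c$ is negligible. Since $|Z|\le d^2+1$, it suffices to consider one vertex at a time. Condition (i) fails with negligible probability by Lemma~\ref{lem:kernel}, since $s\ell=d^{0.05}$ and $\|K\|^2\ge1/(s+1)$. For (ii), fix all coordinates but $z_y$. By part (1) of the Repulsion Lemma and Markov's inequality, (ii) fails with probability at most $e^{-\tau d}$. Finally, $\int_{\T\setminus I_u}|g_u|^2/\|g_u\|^2$ is the conditional probability, given $z_W$ and $\zeta_u$, that (i) fails at $u$. So Markov's inequality handles (iii).

\medskip\noindent\emph{Step 2: Only close neighbors matter.}
For $u\in U$, let $C_u=\{w\in N(u):|\zeta_w-\zeta_u|\le\tau\}$. Define
\[
\tilde g_u(x)=1_{x\in I_u}\cdot K(x/\zeta_u)\prod_{w\in C_u}(x-z_w)\prod_{w\in N(u)\setminus C_u}(x-\zeta_w),
\]
and let $b_u=\beta(\tilde g_u)$. Note that $b_u$ is determined by $\zeta_W$, by $\zeta_u$, and by the values of $z$ on $C_u$. We claim that when $\cG$ holds,
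\begin{equation}\label{eq:close}
|C_u|\le9\tau d\qquad\text{and}\qquad b_u=\beta(g_u)+o(1)\qquad\text{for all }u\in U.
\end{equation}

By (i), each $w\in C_u$ has $|z_u-z_w|\le2\tau$, so it contributes at least $\log(5/4)$ to the sum in (ii). This proves the first part. Each $w\in N(u)\setminus C_u$ has $|z_u-z_w|\ge\tau/2$. Since $t\le3\log(1+t)$ for $t\in[0,4]$, condition (ii) gives $\sum_{w\in N(u)\setminus C_u}|z_u-z_w|^{-2}\le6d/\tau$. For such a vertex $w$, and for $x\in I_u$, condition (i) gives
\[
\frac{x-z_w}{x-\zeta_w}\cdot\frac{\zeta_u-\zeta_w}{\zeta_u-z_w}
=1+\frac{(x-\zeta_u)(z_w-\zeta_w)}{(x-\zeta_w)(\zeta_u-z_w)}
=1+O\left(\frac{\ell^2}{|z_u-z_w|^2}\right).
\]
Multiply over all such $w$, and note that $\ell^2d/\tau=d^{-0.1}$. We get $g_u(x)=c\,(1+O(d^{-0.1}))\,\tilde g_u(x)$ on $I_u$, where $c$ is nonzero and does not depend on $x$. With (iii), this gives $\|g_u-c\tilde g_u\|=o(\|g_u\|)$. Since $\sqrt{\beta(g)}$ is the norm of a fixed orthogonal projection of $g/\|g\|$, the second part of~\eqref{eq:close} follows.

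\medskip\noindent\emph{Step 3: Polling a few neighbors.}
Let $k=\lceil\log^2d\rceil$. Choose $u_1,\ldots,u_k$ uniformly from $U$, independently of each other and of everything above. Let $\cF_j$ be generated by $\zeta_W$ together with $u_i$, $\zeta_{u_i}$, and the values of $z$ on $C_{u_i}$, for all $i\le j$. So $\cF_j$ determines $b_{u_1},\ldots,b_{u_j}$. We claim that for $0\le j<k$,
\begin{equation}\label{eq:drift}
\E[b_{u_{j+1}}\mid\cF_j]\le0.2197+o(1)+O\bigl(\Pr(\cG^c\mid\cF_j)\bigr).
\end{equation}

The left side is the average of $\E[b_u\mid\cF_j]$ over $u\in U$. The vertices $u_1,\ldots,u_j$ contribute at most $k/d$ to this average, so consider any other $u\in U$. Given $z_W$, the label $\zeta_u$ is independent of $\cF_j$. Thus~\eqref{eq:sandwich} and~\eqref{eq:close} give
\[
\E[b_u\mid\cF_j]\le\E[\beta_0(f_u)\mid\cF_j]+o(1)+\Pr(\cG^c\mid\cF_j).
\]

Let $S=C_{u_1}\cup\cdots\cup C_{u_j}$ and $Y=W\cup\{u_1,\ldots,u_j\}$. The set $S$ is determined by $u_1,\ldots,u_j$ and the labels on $Y$. Condition on $\cF_j$, and also on all coordinates of $z$ outside $\{u\}\cup(N(u)\setminus S)$. Since $G$ is triangle-free, no factor of~\eqref{eq:labeled} involves two neighbors of $u$. So the remaining coordinates form a random point of
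\[
\prod_{w\adj u}(z_u-z_w)\prod_{w\in N(u)\setminus S}q_w(z_w),
\qquad\text{where}\qquad
q_w(x)=K(x/\zeta_w)\prod_{y\adj w,\ y\ne u}(x-z_y).
\]
Each $q_w$ has degree at most $d-1+s$. By the Sampling Lemma, the conditional mean of $\beta_0(f_u)$ is the probability that a random monomial of this polynomial has $z_u$-exponent greater than $3d/4$. Let $\delta=d^{-0.1}$ and $X_u=\sum_{w\in S\cap N(u)}(d|z_u-z_w|)^{-2}$. We apply the Star Lemma and average over the extra conditioning. This gives
\[
\E[\beta_0(f_u)\mid\cF_j]\le0.2197+C\bigl(\sqrt\delta+\Pr(X_u>\delta\mid\cF_j)\bigr).
\]

When $\cG$ holds, we have $|S|\le9k\tau d$. Since $1/d\le\tau$, condition (ii) at the vertices of $S$ gives
\[
\sum_{u\in U}\log(1+X_u)\le\sum_{w\in S}\sum_{u\adj w}\log\left(1+\frac{\tau^2}{|z_u-z_w|^2}\right)\le18k(\tau d)^2=18kd^{0.6}.
\]
So, when $\cG$ holds, only $O(kd^{0.7})=o(d)$ vertices $u\in U$ have $X_u>\delta$. Averaging over $u$ proves~\eqref{eq:drift}.

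\medskip\noindent\emph{Step 4: Concentration.}
Write $A\lesssim B$ if the event $A>B+10^{-5}$ is negligible. If $H$ is the number of heavy vertices in $U$, then
\[
\frac Hd\ \lesssim\ \frac1d\sum_{u\in U}\beta(f_u)\ \lesssim\ \frac1d\sum_{u\in U}\beta(g_u)\ \lesssim\ \frac1d\sum_{u\in U}b_u\ \lesssim\ \frac1k\sum_{j=1}^kb_{u_j}\ \lesssim\ 0.2197 .
\]
The first relation is Hoeffding's inequality, applied given $z_W$. So is the second, by~\eqref{eq:sandwich}, since the labels on $U$ are independent given $z_W$. The third is~\eqref{eq:close}. The fourth is Hoeffding's inequality for the choice of $u_1,\ldots,u_k$; note that a probability of $e^{-\Omega(k)}$ is negligible. For the fifth, Markov's inequality shows that outside a negligible event, $\Pr(\cG^c\mid\cF_j)\le1/d$ for all $j<k$. Now use~\eqref{eq:drift}, and apply Azuma's inequality to the martingale differences $b_{u_{j+1}}-\E[b_{u_{j+1}}\mid\cF_j]$. Thus the event $H>0.2199d$ is negligible.
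\end{proof}

To finish, we use the following form of the local lemma, due to Erd\H{o}s and Spencer~\cite{ES}.

\begin{locallem}
Consider finitely many events $A_i$. For each $i$, let $\Gamma_i$ be a set of at most $D$ other indices, where $D\ge1$. Suppose that $\Pr(A_i\cap B)\le p\Pr(B)$ whenever $B$ is an intersection of complements of events $A_j$ with $j\notin\Gamma_i\cup\{i\}$. If $4pD\le1$, then with positive probability no $A_i$ occurs.
\end{locallem}

\begin{proof}[Proof of the Main Theorem]
Let $d=\Delta$. If $G$ is not regular, take two copies of $G$ and join the two copies of each vertex of degree less than $d$. This creates no triangle, and repeating it embeds $G$ in a $d$-regular graph. The polynomial of a subgraph divides that of the whole graph, so passing to a subgraph does not increase $\AT$. Hence we may assume that $G$ is $d$-regular.

Choose a random monomial of $P_G$. For each vertex $v$, let $A_v$ be the event that more than $0.2199d$ neighbors of $v$ are heavy. Let $\Gamma_v$ be the set of other vertices at distance at most 4 from $v$, so $|\Gamma_v|\le d^4$. Let $B$ be an intersection of complements of events $A_y$ with $y\notin\Gamma_v\cup\{v\}$. Note that $B$ depends only on the exponents of vertices at distance at least 4 from $v$.

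Apply the Sampling Lemma, substituting values for the vertices at distance exactly 3 from $v$. The resulting polynomial is a product $QR$, where $Q$ is as in Lemma~\ref{lem:local} and $R$ involves only vertices at distance at least 4 from $v$. So, given the substituted values, $A_v$ and $B$ are independent, and $A_v$ has probability at most $d^{-5}$. Averaging gives $\Pr(A_v\cap B)\le d^{-5}\Pr(B)$.

By the Lopsided Local Lemma, some monomial of $P_G$ avoids every event $A_v$. Now the Deletion Lemma gives
\[
\AT(G)\le0.75d+d^{0.95}+0.2199d+1\le0.97d,
\]
since $d$ is large.
\end{proof}

\section{Random graphs}\label{sec:random}

In this section we prove Theorem~\ref{thm:random}. By the Repulsion Lemma, an exponent is close to half of the degree if, at a random point, the vertex is usually far from all of its neighbors. To arrange this, we place large color classes at equally spaced points of the circle. We then multiply the graph polynomial by factors of low degree that hold each vertex near its place. The main task is to show that the graph polynomial cannot gain much when vertices move away.

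Fix an integer $m\ge4$, and let $G=G(n,p)$. Let $r=\lfloor n^{0.1}\rfloor$. Choose in advance $b$ disjoint \emph{groups} of $rm+\lceil\sqrt r\rceil$ vertices, with $b$ as large as possible. With high probability, $G$ has clique number $O(\log n)$. In that case, by the Erd\H{o}s--Szekeres bound on Ramsey numbers, every set of at least $\sqrt r$ vertices contains an independent set of size $m$. So, with high probability, we can find $r$ disjoint independent $m$-sets in each group, looking only at the pairs inside groups. We call these sets \emph{classes}\aside{class}, and from now on we condition on the pairs inside groups.

Let $H$ be the subgraph induced by the classes, and let $N=|V(H)|=mrb=(1-o(1))n$. For $0\le i<b$ and $0\le j<r$, give each vertex $v$ in class $j$ of group $i$ the \emph{position}\aside{$\phi_v$} $\phi_v=m(jb+i)$. So the classes occupy the distinct multiples of $m$ in $\IZ_N$. For $x\in\IR/N\IZ$, let $|x|$ be the distance from $x$ to 0, and let $e(x)=\exp(2\pi ix/N)$. We apply $e$ to vectors coordinatewise. Note that $|1-e(x)|\ge4|x|/N$. Since the classes are independent, $P_H(e(\phi))\ne0$.

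\begin{lem}\label{lem:stable}
There is a constant $C_0$, not depending on $m$, such that with high probability every $y\in\IZ_N^{V(H)}$ satisfies
\[
|P_H(e(\phi+y))|\le|P_H(e(\phi))|\cdot\exp\Bigl(C_0\sum_v(m+|y_v|)^{3/4}\Bigr).
\]
\end{lem}
\begin{proof}
All implied constants in this proof are absolute. The \emph{level} of a vertex $v$ is the least power of 2 that is at least $\max\{m,|y_v|\}$. Let $J$ be the least power of 2 that is at least $\sum_v(\text{level of }v)^{3/4}$. Note that $J\ge N$, and that each level is at most $N$. We must show that $\log|P_H(e(\phi+y))/P_H(e(\phi))|\le O(J)$.

First we smooth the logarithm. Let $\rho=e^{-1/N}$ and $g(x)=\log|1-\rho e(x)|$. Since $|1-\rho e(x)|^2=\rho|1-e(x)|^2+(1-\rho)^2$, we have
\begin{equation}\label{eq:g}
-\frac1{2N}\le g(x)-\log|1-e(x)|\le\frac1{|x|^2}
\qquad\text{and}\qquad |g'(x)|=O\Bigl(\frac1{1+|x|}\Bigr).
\end{equation}
For $u$ and $v$ in distinct classes, let
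\[
Y_{uv}=g(\phi_u-\phi_v+y_u-y_v)-g(\phi_u-\phi_v)\qquad\text{and}\qquad\xi_{uv}=1_{u\adj v}-p .
\]
By~\eqref{eq:g}, the logarithm that we must bound is at most
\[
O(N)+p\sum Y_{uv}+\sum\xi_{uv}Y_{uv},
\]
where both sums run over the unordered pairs in distinct classes.

We begin with $\sum Y_{uv}$. Let $q=N/m$, and consider any $x_1,\ldots,x_q$. Choose independent $\eta_1,\ldots,\eta_q\in\T$, each with the Poisson density of parameter $\sqrt\rho$. Each ratio $\eta_i/\eta_j$ has the Poisson density of parameter $\rho$, so
\[
\sum_{i<j}g(x_i-x_j)=\E\log\prod_{i<j}\bigl|e(x_i)\eta_i-e(x_j)\eta_j\bigr|\le\frac q2\log q,
\]
by Hadamard's inequality for the Vandermonde determinant. For the $q$th roots of unity, this determinant has modulus exactly $q^{q/2}$. So, by~\eqref{eq:g}, when the $x_i$ are the positions of the classes, the left side is at least $\frac q2\log q-q^2/(4N)$. Thus, if we choose one vertex from each class, then the sum of $Y_{uv}$ over the chosen pairs is at most $q^2/(4N)$. Averaging over all choices gives $\sum Y_{uv}\le m^2q^2/(4N)=N/4$.

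Next consider the terms $\xi_{uv}Y_{uv}$ with $u$ and $v$ in the same group. Here $|\phi_u-\phi_v|\ge N/r$, so~\eqref{eq:g} gives $|Y_{uv}|=O\bigl((|y_u|+|y_v|)\,r\log N/N\bigr)$. Each vertex is in at most $rm$ such pairs, and $\sum_v|y_v|\le N^{1/4}J$. So these terms contribute $O(mr^2N^{-3/4}J\log N)$, which is at most $J$ for large $n$.

For the remaining pairs, the variables $\xi_{uv}$ are independent, with mean 0. We use a union bound, one or two levels at a time. For a level $L$, let $\osc_L(x)=\max_{|t|\le L}|g(x+t)-g(x)|$. By~\eqref{eq:g}, this is always $O(\log L)$, and it is $O(L/|x|)$ when $|x|\ge2L$. Since $L\ge m$, each interval of length $L$ contains the positions of at most $2L$ vertices. Hence
\begin{equation}\label{eq:osc}
\sum_v\osc_L(x-\phi_v)^2=O(L\log^2L)\qquad\text{for all }x.
\end{equation}

Let $A_{uv}=g(\phi_u-\phi_v+y_u)-g(\phi_u-\phi_v)$, and define $B_{uv}$ by $Y_{uv}=A_{uv}+A_{vu}+B_{uv}$. If $u$ has level $L$ and $v$ has level $L'$, then
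\[
|A_{uv}|\le\osc_L(\phi_u-\phi_v)\qquad\text{and}\qquad
|B_{uv}|\le\osc_{L'}(\phi_u+y_u-\phi_v)+\osc_{L'}(\phi_u-\phi_v).
\]
We split the remaining part of $\sum\xi_{uv}Y_{uv}$ into pieces $S_{L,L'}$, one for each pair of levels $L\ge L'$. The piece $S_{L,L'}$ contains the terms $\xi_{uv}B_{uv}$ where $u$ and $v$ have levels $L$ and $L'$. When $L=L'$, it also contains all terms $\xi_{uv}A_{uv}$ where $u$ has level $L$ and $v$ is arbitrary.

Fix $J$, $L$, and $L'$, and let $k_L=JL^{-3/4}$. At most $k_L$ vertices have level $L$. So, by~\eqref{eq:osc}, the piece $S_{L,L'}$ is a linear form in the $\xi_{uv}$ whose squared coefficients sum to $O(k_LL'\log^2L')$. The number of ways to choose the vertices of level $L$, together with their values $y_v$, is at most
\[
\sum_{j\le k_L}\binom Nj(3L)^j\le(3L^2)^{k_L}\Bigl(1+\frac1L\Bigr)^N=\exp\bigl(O(k_L\log L)\bigr),
\]
since $N/L\le k_L$. These choices for $L$ and $L'$ determine the linear form. Also $k_L\log L\le k_{L'}\log L'$, since $L\ge L'\ge4$. So there are $\exp(O(k_{L'}\log L'))$ possible forms. By Hoeffding's inequality, with probability at least $1-\exp(-k_{L'})$ each of them is at most
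\[
O\Bigl(\sqrt{k_Lk_{L'}L'\log^3L'}\Bigr)=O\bigl(JL^{-1/4}\log^{3/2}L\bigr).
\]
We have $k_{L'}\ge N^{1/4}$, and there are only $O(\log^3N)$ triples $(J,L,L')$. So, with high probability, these bounds all hold at once. Summing them over all powers of two $L\ge L'$ gives $O(J)$, as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Proposition~\ref{prop:lower} gives the lower bound. For the upper bound, fix $\varepsilon>0$ with $p+2\varepsilon<1$. We choose a small $\delta>0$, then a large integer $M\ge2$, and then a large integer $m$. Form $H$ as above. With high probability, the conclusion of Lemma~\ref{lem:stable} holds and $H$ has maximum degree at most $(p+\varepsilon)N$. Fix such a graph $H$.

Let $K$ be given by Lemma~\ref{lem:kernel}, with $s=\varepsilon N/M$. So $|K(e(x))|\le2\exp(-c|x|^{0.9})$, where $c>0$ depends only on $\varepsilon$ and $M$. For $j\in\{M-1,M\}$, let
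\[
F_j=P_H\cdot\prod_vK\bigl(z_v/e(\phi_v)\bigr)^j .
\]
Each variable has degree at most $(p+2\varepsilon)N<N$ in $F_j$. Hence $\|F_j\|^2$ is exactly the average of $|F_j(e(\phi+y))|^2$ over $y\in\IZ_N^{V(H)}$. We bound $\|F_M\|^2$ below by the single term $y=0$, and we bound $\|F_{M-1}\|^2$ above by Lemma~\ref{lem:stable}. This gives
\[
\frac{\|F_{M-1}\|^2}{\|F_M\|^2}\le\left(\sum_{t\in\IZ}4\exp\bigl(2C_0(m+|t|)^{3/4}-2c|t|^{0.9}\bigr)\right)^N\le\exp(C_1m^{3/4}N),
\]
where $C_1$ depends only on $\varepsilon$ and $M$.

Let $z=e(\phi+y)$ be a random point of $F_M$; now each $y_v$ is in $\IR/N\IZ$. The ratio above equals $\E\prod_v|K(e(y_v))|^{-2}$. So Jensen's inequality gives
\[
\E\sum_v\bigl(2c|y_v|^{0.9}-\log4\bigr)\le C_1m^{3/4}N .
\]
Call $v$ \emph{stray}\aside{stray} if $|y_v|>m/4$. Since $3/4<0.9$, the expected number of stray vertices is at most $\theta N$, where $\theta\to0$ as $m\to\infty$ with $\varepsilon$ and $M$ fixed.

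Consider a vertex $u$. Fixing all other coordinates of $z$ turns $F_M$ into a polynomial $f_u$ in $z_u$. Its degree is $D_u=d_H(u)+M\deg K$, and its roots are all in $\T$. Let $X_u$ be the sum of $(N|z_u-\alpha|)^{-2}$ over these roots $\alpha$, with multiplicity. Write $X_u=X_u'+X_u''+X_u'''$, where the three terms come from the roots of the factor $K^M$, from the stray neighbors of $u$, and from the other neighbors of $u$. We bound each term in turn.

Each root of $K$ appears $M$ times. So part (1) of the Repulsion Lemma, with $\tau=\sqrt M/N$, gives $\E\bigl[(1+X_u')^M\bigr]\le\exp(\sqrt M)$. Hence $\E\log(1+X_u')\le M^{-1/2}$.

For each vertex $w$, let $R_w=\sum_{u\adj w}\log(1+(N|z_u-z_w|)^{-2})$. Part (1) of the Repulsion Lemma, with $\tau=1/N$, gives $\E\exp(R_w)\le3$, so $\E R_w^2\le6$. By the Cauchy--Schwarz inequality,
\[
\sum_u\E\log(1+X_u'')\le\E\sum_{w\text{ stray}}R_w\le\sqrt{6\theta}\,N .
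\]

Finally, suppose that $u\adj w$ and that neither is stray. These vertices are in distinct classes, so $N|z_u-z_w|\ge2|\phi_u-\phi_w|$. Thus, if $u$ is not stray, then $X_u'''\le2m\sum_{j\ge1}(2jm)^{-2}\le1/m$.

By these three bounds and Markov's inequality, we can choose $M$ and then $m$ so that $\sum_u\Pr(X_u>\delta)\le\delta N$. Let $z^a$ be a random monomial of $F_M$. Apply parts (2) and (3) of the Repulsion Lemma to each $f_u$, with $\tau=1/N$, and average using the Sampling Lemma. We get
\[
\frac1N\sum_u\frac{\E\bigl[(2a_u-D_u)^2\bigr]}{3N^2}\le\exp(4\delta)-1+3(\delta+2\sqrt\delta).
\]
Choose $\delta$ so that the right side is at most $\varepsilon^3$. Now some monomial of $F_M$ has $a_u\le D_u/2+\varepsilon N\le(p/2+2\varepsilon)N$ for all but at most $\varepsilon N$ vertices $u$. By the Deletion Lemma, $\AT(H)\le(p/2+3\varepsilon)N+1$. Adding the vertices of $G-H$ acyclically, as in the proof of that lemma, increases this bound by at most $n-N=o(n)$. Since $\varepsilon$ was arbitrary, the theorem follows.
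\end{proof}

Reed's bound has the same leading term, $\Delta/2$, as the lower bound in Proposition~\ref{prop:lower} for regular graphs. By Theorem~\ref{thm:random}, it holds asymptotically for the Alon--Tarsi number of almost every graph. The Main Theorem goes part of the way toward it for triangle-free graphs. This suggests the following question.

\begin{question}
Does every graph with maximum degree $\Delta$ and clique number $\omega$ satisfy $\AT(G)\le\lceil(\Delta+1+\omega)/2\rceil$? In particular, is $\AT(G)\le(\frac12+o(1))\Delta$ when $G$ is triangle-free? Is there an $\varepsilon>0$ such that $\AT(G)\le(1-\varepsilon)\Delta$ when $G$ is $K_4$-free and $\Delta$ is large?
\end{question}

\end{document}
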